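\documentclass[11pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Sums of Quantized Variables: A Short Proof of the Discretization
Theorem for Source and Channel Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the discretization theorem of Shirani
and Pradhan, which is used to carry the rate regions of linear codes from
finite to continuous alphabets. The theorem states that clipping, smoothing and
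quantizing two dependent variables $U$ and $V$ nearly preserves the relevant
information measures, including $I(U+V;U)$. We work in the coordinates
$(U,U+V)$. There, the sum of the quantized variables is the quantized sum plus
a carry, and the carry adds at most four times the $L^1$ distance between the
density and its histogram. The proof uses no differential entropy. Its
hypotheses are weaker than those used in the original proof, and examples show
that the statement fails when they are dropped. The companion results on source
variables and side-information are also derived.
\end{abstract}

\section{Introduction}

Most achievability results in network information theory are first proved for
finite alphabets. Following Wyner \cite{Wyner}, they are extended to continuous
alphabets by quantizing every variable and passing to the limit in the rate
expressions. For unstructured codes, the typical limit is easy. Data processing
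shows that quantization cannot increase a mutual information, and lower
semi-continuity shows that nothing is lost in the limit. Linear codes, which
can outperform unstructured ones \cite{KM}, lead to terms such as $I(U+V;U)$.
Here data processing does not apply, because the sum of the quantized variables
is not a function of $U+V$.

Makkuva and Wu \cite{MW} overcame this obstacle for independent bounded
variables of finite differential entropy. They showed that the carry, which is
the difference between the sum of the quantized variables and the quantized
sum, is asymptotically independent of both. Their proof combines R\'enyi's
expansion of quantized entropy \cite{Renyi}, Pinsker's inequality, and
estimates for translated densities. Pastore \emph{et al.} \cite{Pastore}
developed related limits for compute-and-forward. Shirani and Pradhan
\cite[Theorem 1]{SP} treated dependent variables that are clipped, smoothed and
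quantized separately, as distributed encoders require. This theorem is the
basis of their results on structured codes. Its proof has a separate limit
argument for each of the three operations, and adapts \cite{MW} for the last
one. The shortest treatment of the quantization step that we know is due to
Shin \cite[Section 3.2]{Shin}. It applies to compactly supported vectors of
finite differential entropy. It replaces lattice variables by continuous
proxies, completes the linear map to a unimodular one, and uses upper
semi-continuity of differential entropy and of its conditional version.
Smoothing and separate clipping are not considered there.

In this paper we reduce the quantization step to a single inequality
(Lemma~\ref{lem:carry}). It holds for every joint density and at every
resolution, and follows from the chain rule and $\ln t\le t-1$. Two
observations make this possible. First, lower semi-continuity already gives one
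direction, so only an upper bound on the mutual information is needed. Second,
the carry is \emph{exactly} independent of the quantized pair $(U,U+V)$ when
the density of that pair is constant on grid squares. We then fix the
resolution first, so that clipping and smoothing together become one discrete
error of small entropy. The carry and the idea of its near independence come
from \cite{MW}. The change of coordinates is an instance of the unimodular
completion used in \cite{Shin}, and our tail estimate resembles
\cite[Lemma 3.6]{Shin}.

Theorem 1 of \cite{SP} is printed without integrability hypotheses. However,
its proof uses finite variances and finite differential entropies, and the
distortion function is described as bounded \cite[Remark 3]{SP}. We show that
the statement is false with no hypotheses at all. We prove all seven of its
estimates, for the same construction, under conditions weaker than those just
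listed. We also show that, with a different clipping rule, the five information
estimates hold for every joint density.

The paper proceeds as follows. Section~\ref{sec:prelim} defines the
discretization and records three standard facts. Section~\ref{sec:main} states
the main results and proves the carry inequality. Section~\ref{sec:hyp}
examines the hypotheses, and Section~\ref{sec:conc} concludes. The proof of the
main theorem is completed in Appendix~\ref{app:aux}.

\textit{Notation:} Logarithms are natural unless a base is shown. Mutual
information takes values in $[0,\infty]$, and $H(\cdot)$ is Shannon entropy.
Sans-serif letters denote sets and events, and $\one_{\mathsf B}$ is the
indicator of $\mathsf B$. We write $t^+=\max\{t,0\}$, and PDF stands for
probability density function. We often use the bound
$I(A;B,D)\le I(A;B)+H(D)$ for discrete $D$.

\section{Preliminaries}
\label{sec:prelim}

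\subsection{Quantization, Clipping and Smoothing}

The following operations are those of \cite[Sections II-B and III-B]{SP}.

\begin{definition}[\textbf{Quantizer}]
For an integer $n\ge0$, let $\delta=2^{-n}$. The \emph{cells} are the intervals
$(k\delta-\delta/2,\,k\delta+\delta/2]$, $k\in\mathbb Z$, and $Q_n$ maps each
cell to its midpoint. Thus $Q_n(s+k\delta)=Q_n(s)+k\delta$.
\end{definition}

\begin{definition}[\textbf{Clipping by Resampling}]
Let $A$ be a real random variable with $P(|A|\le\ell)>0$. Let $A'$ have the law
of $A$ given $|A|\le\ell$, independently of all other variables. The
\emph{clipping of $A$ at level $\ell$} is the variable $\wt A$ that equals $A$
if $|A|\le\ell$, and equals $A'$ otherwise.
\end{definition}

\begin{definition}[\textbf{Discretized Auxiliary Variables}]
Let $\wt U$ and $\wt V$ be the clippings of $U$ and $V$ at levels $\ell$ and
$\ell'$. Let $N,N'$ be uniform on $(-\epsilon,\epsilon)$, independent of each
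other and of all other variables. Define
\[
\wh U=Q_n(\wt U+N),\qquad \wh V=Q_n(\wt V+N').
\]
\end{definition}

These variables take finitely many values. If $U-X-Y-V$ is a Markov chain, then
so is $\wh U-X-Y-\wh V$.

\subsection{Standard Convergence Results}

The first lemma is the weak lower semi-continuity of relative entropy, applied
to a joint law and the product of its marginals.

\begin{lemma}[\textbf{Lower Semi-continuity} {\cite{Posner},
\cite[Theorem 4.9]{PW}}]
\label{lem:lsc}
If random vectors $(A_k,B_k)$ converge in distribution to $(A,B)$, then
$I(A;B)\le\liminf_k I(A_k;B_k)$.
\end{lemma}

\begin{lemma}[\textbf{Convergence of Histograms}]
\label{lem:hist}
Let $\mu$ be a locally finite Borel measure on $\R^m$ and let $f\in L^1(\mu)$.
On each product of cells of positive measure, let $f_n$ equal the $\mu$-average
of $f$. Then $f_n\to f$ in $L^1(\mu)$.
\end{lemma}
\begin{proof}
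For continuous $f$ of compact support, this follows from uniform continuity.
Such functions are dense in $L^1(\mu)$, and averaging is a contraction.
\end{proof}

\begin{lemma}[\textbf{Uniform Integrability under Clipping}]
\label{lem:ui}
Let $\psi\ge0$ and $\E\psi(A)<\infty$. Then the variables $\psi(\wt A)$ are
uniformly integrable over all $\ell$ with $P(|A|\le\ell)\ge1/2$.
\end{lemma}
\begin{proof}
The variable $\wt A$ has the law of $A'$, which is at most $2P_A$.
\end{proof}

\section{Convergence of Information Measures under Discretization}
\label{sec:main}

The main result is Theorem~\ref{th:aux}. Theorems~\ref{th:aux} and
\ref{th:src} and Corollary~\ref{cor:side} carry the same numbers as their
counterparts in \cite{SP}. Throughout, $S=U+V$.

\subsection{The Sum of Two Quantized Variables}

\begin{lemma}[\textbf{Carry Inequality}]
\label{lem:carry}
Let $(U,V)$ have a joint PDF. Let $f$ be the PDF of $(U,S)$, and let $f_n$ be
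obtained by averaging $f$ over each product of two cells. Then
\begin{equation}
\label{eq:carry}
I(Q_nU+Q_nV;\,Q_nU)\le I(S;U)+4\|f-f_n\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $U=Q_nU+\delta\alpha$ and $S=Q_nS+\delta\beta$, with
$\alpha,\beta\in(-\frac12,\frac12]$. Quantizing
$V=Q_nS-Q_nU+\delta(\beta-\alpha)$ gives
\[
Q_nU+Q_nV=Q_nS+\delta C,\qquad C=Q_0(\beta-\alpha)\in\{-1,0,1\}.
\]
Let $G=(Q_nU,Q_nS)$. By data processing and the chain rule,
\[
I(Q_nU+Q_nV;Q_nU)\le I(Q_nS;Q_nU)+I(C;Q_nU|Q_nS)\le I(S;U)+I(C;G).
\]
The pair $(G,C)$ is a function of $(U,S)$. Let $p(g,c)$ be its law under $f$.
Under $f_n$, the law of $G$ is unchanged, while $(\alpha,\beta)$ is uniform on
a square and independent of $G$. So the law of $(G,C)$ under $f_n$ is
$p(g)\pi(c)$, where $\pi=(\frac18,\frac34,\frac18)$. Therefore
\begin{align*}
I(C;G)&\overset{(a)}{\le}\sum_{g,c}p(g,c)\ln\frac{p(c|g)}{\pi(c)}
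\overset{(b)}{\le}\sum_{g,c}\frac{p(c|g)}{\pi(c)}
   \bigl(p(g,c)-p(g)\pi(c)\bigr)\\
&\le 8\sum_{g,c}\bigl(p(g,c)-p(g)\pi(c)\bigr)^+
\overset{(c)}{\le}4\|f-f_n\|_1 .
\end{align*}
In (a), the two sides differ by $D(P_C\|\pi)\ge0$. Step (b) is $\ln t\le t-1$.
In (c), the sum is the total variation distance between the two laws of
$(G,C)$, which is at most $\frac12\|f-f_n\|_1$.
\end{proof}

\subsection{The Auxiliary Variables}

Let $d_1,d_2:\R^2\to[0,\infty)$ be continuous distortion functions, and let
$g_1,g_2:\R^2\to\R$ be continuous reconstruction functions. We use two
conditions.
\begin{itemize}
\item[(T)] $H(\lfloor U\rfloor)<\infty$ and $H(\lfloor V\rfloor)<\infty$.
\item[(D)] There are $\rho>0$ and Borel functions $a,b,c:\R\to[0,\infty]$ with
$\E[a(X)+b(U)+c(V)]<\infty$ and
\[
d_1(x,g_1(u',v'))\le a(x)+b(u)+c(v)
\quad\text{whenever } |u'-u|,|v'-v|\le\rho .
\]
The same holds for $(d_2,g_2,Y)$ in place of $(d_1,g_1,X)$.
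\end{itemize}

\begin{remark}
Condition (T) holds if $U$ and $V$ have finite variances. Finiteness of
$\E\ln(1+|U|)$ and $\E\ln(1+|V|)$ is enough, by Gibbs' inequality with weights
proportional to $(1+|k|)^{-2}$. Condition (D) holds if the $d_i$ are bounded,
or if the four variables are bounded. It also holds for squared error when the
variances are finite and the $g_i$ grow at most linearly.
\end{remark}

\begin{theorem}
\label{th:aux}
Let $X,Y,U,V$ be real random variables such that $(U,V)$ has a joint PDF and
(T) holds. There are $L_n\to\infty$ and $\epsilon_n\to0$ with the following
property. As $n\to\infty$, with any choice of $\ell,\ell'\ge L_n$ and
$0<\epsilon\le\epsilon_n$,
\begin{gather}
I(X;\wh U)\to I(X;U),\qquad I(Y;\wh V)\to I(Y;V),\qquad
I(\wh U;\wh V)\to I(U;V),\label{eq:plain}\\
I(\wh U+\wh V;\wh U)\to I(U+V;U),\qquad
I(\wh U+\wh V;\wh V)\to I(U+V;V).\label{eq:sums}
\end{gather}
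If (D) also holds, then
\begin{equation}
\label{eq:dist}
\E d_1(X,g_1(\wh U,\wh V))\to\E d_1(X,g_1(U,V)),\qquad
\E d_2(Y,g_2(\wh U,\wh V))\to\E d_2(Y,g_2(U,V)).
\end{equation}
In particular, if the limits are finite, then for every $\xi>0$ one choice of
$n,\ell,\ell',\epsilon$ brings all seven quantities within $\xi$ of their
limits.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:aux}.
\end{proof}

The theorem does not need the Markov chain or the regularity of densities
assumed in \cite[Remark 1]{SP}.

\subsection{The Source Variables and Side-Information}

Let $\wh X=Q_n(\wt X)$ and $\wh Y=Q_n(\wt Y)$, where $X$ and $Y$ are clipped at
levels $\ell$ and $\ell'$.

\begin{theorem}
\label{th:src}
Let $U-X-Y-V$ be a Markov chain of real random variables, where $U$ and $V$
take values in finite sets $\mathsf U$ and $\mathsf V$. For every $\xi>0$ there
are $n,\ell,\ell'$ and variables $\ol U\in\mathsf U$, $\ol V\in\mathsf V$ such
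that $\ol U-\wh X-\wh Y-\ol V$ is a Markov chain, and each of
\[
I(X;U),\quad I(Y;V),\quad I(U;V),\quad I(U+V;U),\quad I(U+V;V)
\]
changes by at most $\xi$ when $(X,Y,U,V)$ is replaced by
$(\wh X,\wh Y,\ol U,\ol V)$. The same can be achieved simultaneously for
$\E d_1(X,g_1(U,V))$ and $\E d_2(Y,g_2(U,V))$, provided that
$\E d_1(X,g_1(u,v))$ and $\E d_2(Y,g_2(u,v))$ are finite for all
$(u,v)\in\mathsf U\times\mathsf V$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:src}.
\end{proof}

The last proviso is the usual finiteness condition of \cite{Wyner}. It is
automatic for bounded distortion functions.

\begin{corollary}
\label{cor:side}
In the setting of Theorem~\ref{th:aux}, let $I(U+V,Y;U)<\infty$ and $\xi>0$.
There are $n',\ell''$ such that $W=Q_{n'}(\wt Y)$, with $Y$ clipped at level
$\ell''$, satisfies
\[
|I(\wh U+\wh V,W;\wh U)-I(U+V,Y;U)|\le\xi
\]
for all large $n$, all $\ell,\ell'\ge L_n$ and all $\epsilon\le\epsilon_n$.
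\end{corollary}
\begin{proof}
By data processing and Lemma~\ref{lem:lsc}, fix $n',\ell''$ so that $I(S,W;U)$
is within $\xi/2$ of $I(S,Y;U)$. The variable $W$ takes finitely many values,
and $(U,V)$ has a PDF given each of them. Apply Lemmas~\ref{lem:carry} and
\ref{lem:hist} given each value, average, and add $I(W;Q_nU)\le I(W;U)$. This
gives $\limsup I(Q_nU+Q_nV,W;Q_nU)\le I(S,W;U)$. Inequality \eqref{eq:perturb}
of Appendix~\ref{app:aux} remains valid with $W$ appended to the first
arguments, so $\limsup I(\wh U+\wh V,W;\wh U)\le I(S,W;U)$.
Lemma~\ref{lem:lsc} gives the matching lower bound.
\end{proof}

\section{The Role of the Hypotheses}
\label{sec:hyp}

This section is not needed for the proofs above. We first show that neither (T)
nor (D) can simply be deleted, even under the regularity assumptions of
\cite{SP}.

\begin{proposition}
\label{prop:counter}
There are examples of each of the following kinds, with a joint PDF
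$f_{XY}f_{U|X}f_{V|Y}$ that is bounded and continuous almost everywhere.
\begin{itemize}
\item[i)] The five limits in \eqref{eq:plain}--\eqref{eq:sums} are finite, but
for some $\xi>0$ no choice of $n,\ell,\ell',\epsilon$ approximates all five
within $\xi$.
\item[ii)] The variables are jointly Gaussian and $\E d_1(X,g_1(U,V))<\infty$,
but $\E d_1(X,g_1(\wh U,\wh V))=\infty$ for every choice of parameters.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

The failure in i) is caused by resampling. It disappears if we clip by modular
reduction, an operation used in \cite{Pastore} to pass between integers and
finite fields. For an integer $\ell\ge1$, let $w(s)$ be the point of
$[-\ell,\ell)$ congruent to $s$ modulo $2\ell$.

\begin{proposition}
\label{prop:wrap}
Let $(U,V)$ have any joint PDF. Then \eqref{eq:plain} and \eqref{eq:sums} hold
for the finite-valued variables $U^\circ=w(Q_nU)$ and $V^\circ=w(Q_nV)$ in
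place of $\wh U$ and $\wh V$, as $n,\ell\to\infty$ in any manner.
\end{proposition}
\begin{proof}
We have $U^\circ+V^\circ=w(Q_nU+Q_nV)+2\ell C'$, where $C'\in\{-1,0,1\}$ and
$P(C'\ne0)\to0$. Hence
\[
I(U^\circ+V^\circ;U^\circ)\le I(Q_nU+Q_nV;Q_nU)+H(C'),\qquad H(C')\to0 .
\]
Lemmas~\ref{lem:carry} and \ref{lem:hist}, with symmetry, give the upper bounds
in \eqref{eq:sums}. Data processing gives those in \eqref{eq:plain}. Since
$(U^\circ,V^\circ)\to(U,V)$ in probability, Lemma~\ref{lem:lsc} gives the lower
bounds.
\end{proof}

\section{Conclusion}
\label{sec:conc}

The discretization theorem of \cite{SP} was derived from one inequality for the
carry and one estimate for the entropy of the clipping and smoothing error. The
first holds for every joint density. The second needs only that the integer
parts have finite entropy, and this condition cannot be omitted when clipping
is done by resampling.

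\begin{appendices}

\section{Proof of Theorem \ref{th:aux}}
\label{app:aux}

\noindent\textbf{Step 1 (Clipping and smoothing at a fixed resolution).}
Fix $n\ge1$, and let $\Delta=\wh U-Q_nU$ and $\Delta'=\wh V-Q_nV$. We show that
$H(\Delta)\to0$ as $\ell\to\infty$ and $\epsilon\to0$.

Let $\mathsf B=\{\Delta\ne0\}$. On $\mathsf B$, either $|U|>\ell$ or $U$ lies
within $\epsilon$ of an endpoint of a cell. Since $U$ has a PDF,
$P(\mathsf B)\to0$. Put $\psi(u)=-\ln P(Q_nU=Q_nu)$. By (T),
\[
\E\psi(U)=H(Q_nU)\le H(\lfloor U\rfloor)+\ln(2^n+1)<\infty .
\]
The error $\Delta$ is determined by $Q_nU$, $Q_n\wt U$ and $\wh U-Q_n\wt U$.
For $\epsilon\le\delta$, the last of these takes at most three values. Gibbs'
inequality bounds the entropies of the first two, given $\mathsf B$, by
$\E[\psi(U)|\mathsf B]$ and $\E[\psi(\wt U)|\mathsf B]$. Thus
\[
H(\Delta)\le H(\one_{\mathsf B})+P(\mathsf B)H(\Delta|\mathsf B)
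\le H(\one_{\mathsf B})
 +\E\bigl[\one_{\mathsf B}\bigl(\psi(U)+\psi(\wt U)+\ln3\bigr)\bigr],
\]
which tends to $0$ by Lemma~\ref{lem:ui}. The same argument applies to
$\Delta'$. Choose $L_n\ge n$ and $0<\epsilon_n\le2^{-n}$ so that
$H(\Delta),H(\Delta')\le1/n$ whenever $\ell,\ell'\ge L_n$ and
$\epsilon\le\epsilon_n$. From now on, $n\to\infty$ with such parameters.

\noindent\textbf{Step 2 (Upper bounds).}
Since $\wh U=Q_nU+\Delta$ and $\wh U+\wh V=Q_nU+Q_nV+\Delta+\Delta'$,
\begin{equation}
\label{eq:perturb}
I(\wh U+\wh V;\wh U)\le I(Q_nU+Q_nV;Q_nU)+2H(\Delta)+H(\Delta').
\end{equation}
By Lemma~\ref{lem:carry}, the right side is at most
$I(S;U)+4\|f-f_n\|_1+3/n$, which tends to $I(S;U)$ by Lemma~\ref{lem:hist}.
Exchanging $U$ and $V$ gives the other upper bound in \eqref{eq:sums}. In
\eqref{eq:plain}, each term is at most its claimed limit by data processing.

\noindent\textbf{Step 3 (Lower bounds and distortions).}
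We have $|\wh U-\wt U|\le2\delta$ and $P(\wt U\ne U)\to0$, and likewise for
$V$. So $(X,Y,\wh U,\wh V)\to(X,Y,U,V)$ in probability, and
Lemma~\ref{lem:lsc} gives all five lower bounds in
\eqref{eq:plain}--\eqref{eq:sums}. By continuity,
$d_1(X,g_1(\wh U,\wh V))\to d_1(X,g_1(U,V))$ in probability. Under (D), once
$2\delta\le\rho$,
\[
0\le d_1(X,g_1(\wh U,\wh V))\le a(X)+b(\wt U)+c(\wt V).
\]
The right side is uniformly integrable by Lemma~\ref{lem:ui}, so the
expectations converge. The same holds for $d_2$, which proves \eqref{eq:dist}.
\qed

\section{Proof of Theorem \ref{th:src}}
\label{app:src}

\noindent\textbf{Step 1 (Coupling).}
Let $p(u|x)=P(U=u|X=x)$, and let $p_n(u|x)$ be its $P_X$-average over the cell
containing $x$. On null cells, let $p_n(\cdot|x)$ be any fixed law on
$\mathsf U$. Define $q$ and $q_n$ in the same way from $(Y,V)$. Given
$(X,Y,X',Y')$, draw $(U,\ol U)$ from a maximal coupling of $p(\cdot|X)$ and
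$p_n(\cdot|\wh X)$. Independently, draw $(V,\ol V)$ from a maximal coupling of
$q(\cdot|Y)$ and $q_n(\cdot|\wh Y)$. Then $(X,Y,U,V)$ has its original law and
is independent of $(X',Y')$, and $\ol U-\wh X-\wh Y-\ol V$ is a Markov chain.
By Lemma~\ref{lem:hist}, as $n,\ell\to\infty$,
\[
P(\ol U\ne U)\le P(|X|>\ell)
+\tfrac12\sum_{u\in\mathsf U}\E\bigl|p(u|X)-p_n(u|X)\bigr|\to0 .
\]
Similarly, $P(\ol V\ne V)\to0$ as $n,\ell'\to\infty$.

\noindent\textbf{Step 2 (Information measures).}
The three terms that involve only $\ol U$ and $\ol V$ converge, because entropy
is continuous on a fixed finite alphabet. By data processing and Fano's
inequality,
\[
I(\wh X;\ol U)\le I(\wh X;U)+H(\ol U|U)\le I(X;U)+o(1).
\]
Lemma~\ref{lem:lsc} gives the reverse bound, and $I(\wh Y;\ol V)$ is handled in
the same way.

\noindent\textbf{Step 3 (Distortions).}
Let $\ell=\ell'\to\infty$. By uniform continuity on compact sets, take
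$n\ge\ell$ so large that, for $i=1,2$ and all $(u,v)$, replacing
$s\in[-\ell,\ell]$ by $Q_ns$ changes $d_i(s,g_i(u,v))$ by at most $1/\ell$. It
then suffices to consider $d_1(\wt X,g_1(\ol U,\ol V))$. This variable equals
$d_1(X,g_1(U,V))$ with probability tending to one. It is bounded by
$\sum_{u,v}d_1(\wt X,g_1(u,v))$, which is uniformly integrable by
Lemma~\ref{lem:ui}. Hence its expectation converges. The same holds for $d_2$.
\qed

\section{Proof of Proposition \ref{prop:counter}}
\label{app:counter}

\noindent\textbf{Part i).}
Let $P(K=k)$ be proportional to $k^{-4/3}$ for $k\ge1$, so that $H(K)<\infty$.
Given $K=k$, let $X,Y$ be uniform on $[k,k+1)$ and let $U,V$ be uniform on
$[2^k,2^{k+1})$, all four independent. Each of $X,Y,U,V,U+V$ determines $K$.
Hence the limits in \eqref{eq:plain} equal $H(K)$, and those in
\eqref{eq:sums} equal $H(K)+\frac12$. Suppose that all five errors tend to zero
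along some sequence of parameters.

Since $I(X;\wh U)=H(K)-H(K|\wh U)$, we have $H(K|\wh U)\to0$. If $\ell\le2^m$,
then $\wh U$ is independent of $K$ given $K\ge m$, so
\[
H(K|\wh U)\ge P(K\ge m)\,H(K|K\ge m)>0 .
\]
Thus $\ell\to\infty$, and likewise $\ell'\to\infty$. If $\ell\ge8$ and
$\epsilon\ge6$, the laws of $\wh U$ given $K=1$ and given $K=2$ are within
total variation $6/(2\epsilon)\le\frac12$. Every estimate of $K$ from $\wh U$
then errs with probability at least $P(K=2)/2$, which keeps $H(K|\wh U)$ away
from zero. Thus $\epsilon<6$ eventually.

By symmetry, we may pass to a subsequence with $\ell\le\ell'$. Let
$k=\lfloor\log_2\ell'\rfloor$ and $\mathsf B=\{K>k,\ U'<4\}$. Below, $c_1$ and
$c_2$ are positive constants. We have
$P(\mathsf B)\ge P(K>k)P(K=1)\ge c_1k^{-1/3}$. On $\mathsf B$ both variables
are resampled, so $|\wh V-V'|\le7$ and $|\wh U+\wh V-V'|\le18$. Each of $\wh V$
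and $\wh U+\wh V$ therefore confines $A=\lfloor V'\rfloor$ to at most $37$
values. Since $A$ is independent of $\mathsf B$,
\[
I(\wh U+\wh V;\wh V|\mathsf B)\ge H(A)-2\ln37 .
\]
Conditioning on $\lfloor\log_2V'\rfloor$ gives
$H(A)\ge\sum_{j<k}P(K=j)\,j\ln2\ge c_2k^{2/3}$. Consequently, for large $k$,
\[
I(\wh U+\wh V;\wh V)\ge P(\mathsf B)\,I(\wh U+\wh V;\wh V|\mathsf B)-\ln2
\ge c_1k^{-1/3}\bigl(c_2k^{2/3}-2\ln37\bigr)-\ln2 .
\]
The right side tends to infinity, which is a contradiction.

\noindent\textbf{Part ii).}
Let $X$ be standard Gaussian, and let $U-X$ be an independent centered Gaussian
of variance $1/4$. Let $(Y,V)$ be an independent copy of $(X,U)$. Take
$g_1(u,v)=u$ and $d_1(x,\hat x)=\exp((x-\hat x)^2)$. Then
$\E d_1(X,U)=\sqrt2$. Every $\wh U$ is bounded by some constant $M$, so
\[
\E d_1(X,\wh U)\ge\E\exp\bigl(((|X|-M)^+)^2\bigr)=\infty .
\]
\qed

\end{appendices}

\end{document}
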